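# The Exact Range of the Finite-Cluster Threshold in Invariant Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lyons, Peres and Schramm proved that an invariant percolation on a Cayley graph of degree $d$ and Cheeger constant $\iota$ has infinite clusters once its expected degree exceeds $d-\iota$. We show that this threshold is not always sharp, and we determine by how much it can fail. Write $d-\iota^*$ for the true threshold. Over all Cayley graphs, the closure of the set of pairs $(\iota/d,\iota^*/d)$ is exactly $\{0\le x\le y\le 2x/(1+x)\}$. We also decide sharpness for every regular hyperbolic tessellation whose faces are not triangles. The threshold is sharp unless the vertices have degree three and the faces have an odd number of sides.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, simple, unimodular transitive graph of finite degree $d$, for instance a Cayley graph, and fix a vertex $o$. An *invariant percolation* is a random set $\omega\subseteq E$ of open edges whose law is preserved by $\operatorname{Aut}(G)$. It is *finitary* if almost surely all its clusters are finite. The *Cheeger constant* and the *invariant Cheeger constant* are
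$$\iota(G)=\inf_{0<|K|<\infty}\frac{|\partial K|}{|K|},\qquad \iota^*(G)=\inf_{\omega\text{ finitary}}\mathbf E\,[d-\deg_\omega o],$$
where $\partial K$ is the set of edges with exactly one endpoint in $K$. Thus $d-\iota^*$ is the exact expected degree above which infinite clusters must have positive probability.

Häggström [9] found this threshold for regular trees, where $\iota^*=\iota=d-2$. Benjamini, Lyons, Peres and Schramm [5] extended his mass-transport argument and proved that
$$\iota^*(G)\ge\iota(G).\tag{1.1}$$
They also showed that both sides vanish on amenable graphs; see [16, Chapter 8] for an account. Aldous and Lyons [1] took $\iota^*$ as the isoperimetric constant of a unimodular random graph, and it has since been used in that role, for example in [2].

We settle the problem of whether (1.1) is always an equality. The problem matters for two reasons. It asks whether the basic criterion for infinite clusters in dependent percolation is optimal. It is also a tiling problem, since equality holds exactly when $G$ can be invariantly partitioned into nearly isoperimetric sets. On an amenable graph one can superpose random translates of a Følner set at negligible cost. On a nonamenable graph the boundary of a large set is proportional to its volume, so overlaps affect the leading term. We know of no earlier transitive example with $\iota^*>\iota$, and of no earlier evaluation of $\iota^*$ for a hyperbolic tessellation.

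Our first result finds all asymptotically possible values of $(\iota/d,\iota^*/d)$. The ratio $\iota^*/\iota$ can be arbitrarily close to $2$, and on suitable Cayley graphs no invariant percolation does appreciably better than superposing translates in a random order. Our second result shows that strict inequality already occurs for planar graphs of degree three, where it depends on a parity.

Several ingredients are known. The upper bound on $\iota^*$ is a routine application of the coupling of Broder [7] and Kleinberg and Tardos [14]; see also [3]. This coupling is used to build random partitions of graphs in [11], where the idea is credited to Hutchcroft and Lopez. The finite extremal problem in Section 5.3 is a version of the constrained agreement problem of Bavarian et al. [4]. The matrix groups in Section 5.1 are of the kind used in [8, 13]. Gluing finite surfaces from rational solutions of matching equations is a familiar device, used for hyperbolic packings by Bowen [6]. The main new step is Theorem 3.3, which reduces the optimization over *all* invariant percolations on a suitable Cayley graph to a prescribed finite problem.

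Section 2 collects background. Sections 3 and 4 state the results, and Sections 5 and 6 prove them. We write $[n]=\{1,\dots,n\}$. Cayley graphs are defined by right multiplication.

## 2. Background

Let $\Gamma\le\operatorname{Aut}(G)$ be closed, transitive and unimodular. The mass-transport principle [5] states that
$$\sum_v m(o,v)=\sum_v m(v,o)$$
for every diagonally $\Gamma$-invariant function $m\ge0$ on $V\times V$.

Consider a $\Gamma$-invariant random partition of $V$ into finite cells, and let $K$ be the cell of $o$. Let $\phi(v)\ge0$ depend equivariantly on $v$ and the partition. Spreading the mass $\phi(v)$ evenly over the cell of $v$ gives
$$\mathbf E\,\phi(o)=\mathbf E\Big[\frac1{|K|}\sum_{v\in K}\phi(v)\Big].\tag{2.1}$$
A partition defines a percolation, by opening the edges inside cells. Conversely, a percolation can be *saturated*, by opening every edge whose endpoints lie in one cluster. Hence
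$$\iota^*(G)=\inf\mathbf E\,\frac{|\partial K|}{|K|},\tag{2.2}$$
where the infimum is over invariant partitions into finite cells. This proves (1.1).

The value of $\iota^*$ is unchanged if only $\Gamma$-invariance is required. Indeed, both groups are unimodular, so $\operatorname{Aut}(G)/\Gamma$ has an invariant measure. The compact stabilizer of $o$ is transitive on this quotient, so that measure is the image of its Haar measure. Applying a Haar-random element of the stabilizer therefore makes a $\Gamma$-invariant percolation fully invariant, without changing $\deg_\omega o$.

For integers $d,f\ge3$ with $(d-2)(f-2)>4$, let $G_{d,f}$ be the graph of the tessellation of the hyperbolic plane by regular $f$-gons, with $d$ at each vertex. Häggström, Jonasson and Lyons [10] proved that
$$\iota(G_{d,f})=(d-2)\sqrt{1-\frac4{(d-2)(f-2)}}.\tag{2.3}$$

A *dart* is an oriented edge. Let $\rho$ rotate a dart one step counterclockwise about its tail, and let $\tau$ reverse it. The cycles of $\rho\tau$ are the faces. The group
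$$\Pi=\langle\rho,\tau\mid\rho^d,\ \tau^2,\ (\rho\tau)^f\rangle$$
acts simply transitively on the darts of $G_{d,f}$. When darts are identified with $\Pi$ in this way, right multiplications are the orientation-preserving automorphisms [12]. These form a discrete, hence unimodular, transitive group.

Finally, we use a consequence of the planar separator theorem [15]. For each $d$ and $\varepsilon>0$ there is $M$ with the following property. Every planar graph with $n$ vertices and maximum degree at most $d$ can be split into components of size at most $M$ by deleting at most $\varepsilon n$ edges.

## 3. The range of the invariant Cheeger constant

**Theorem 3.1.** *Let $\mathcal R=\{(x,y)\in[0,1]^2: x\le y\le 2x/(1+x)\}$.*

*(i) Every unimodular transitive graph satisfies $(\iota/d,\iota^*/d)\in\mathcal R$.*

*(ii) The pairs arising from Cayley graphs are dense in $\mathcal R$.*

On the upper boundary of $\mathcal R$ we have $y/x=2/(1+x)$ and $(1-y)/(1-x)=1/(1+x)$. Letting $x\to0$ and $x\to1$ gives the following.

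**Corollary 3.2.** *Over nonamenable Cayley graphs,*
$$\sup\frac{\iota^*}{\iota}=2,\qquad \inf\frac{d-\iota^*}{d-\iota}=\frac12 .$$

Part (ii) rests on a realization theorem. Let $Q$ be a transitive permutation group on a set $Y$ of size $n$. Let $\mathcal F$ be a $Q$-invariant family of proper subsets of $Y$ which contains the singletons and is closed under taking subsets. Put
$$m_1(\mathcal F)=\max_{S\in\mathcal F}\frac{|S|}n,\qquad m_2(\mathcal F)=\max\sum_j\Big(\frac{|S_j|}{n}\Big)^2,$$
where the second maximum is over partitions $\{S_j\}$ of $Y$ into members of $\mathcal F$.

**Theorem 3.3.** *For every such $\mathcal F$ there is a Cayley graph with*
$$\Big|1-\frac\iota d-m_1(\mathcal F)\Big|\le\frac2n,\qquad \Big|1-\frac{\iota^*}d-m_2(\mathcal F)\Big|\le\frac2n .$$

These graphs have very large degree. The next section gives examples of degree three.

## 4. Hyperbolic tessellations

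Throughout this section $f\ge4$ and $(d-2)(f-2)>4$.

**Theorem 4.1.** *If $d=3$ and $f$ is odd, then $\iota^*(G_{d,f})>\iota(G_{d,f})$. In all other cases*
$$\iota^*(G_{d,f})=\iota(G_{d,f})=(d-2)\sqrt{1-\frac4{(d-2)(f-2)}}.$$

**Example 4.2.** For $k\ge3$, the Cayley graph of $\langle a,b,c\mid a^2,b^2,c^2,(abc)^k\rangle$ is $G_{3,3k}$. So (1.1) is an equality for it exactly when $k$ is even. Equality also holds for $G_{4g,4g}$, the standard Cayley graph of the surface group of genus $g\ge2$.

We obtain the equality cases by gluing copies of large discs.

### 4.1. Discs and their corners

We recall the standard decomposition of $G_{d,f}$ into layers. Let $D_0$ be the vertex set of a face, and let $D_{n+1}$ consist of the vertices of all faces meeting $D_n$. Then $D_n$ is the set of vertices on or inside a cycle $\mathcal C_n$, and $D_{n+1}\setminus D_n$ is the vertex set of $\mathcal C_{n+1}$. The $\ell_n=|\partial D_n|$ edges leaving $D_n$ have distinct outer endpoints. They cut the annulus between the two cycles into $\ell_n$ faces.

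We call these faces the *corners* of $D_n$ and label them cyclically by $\mathbb Z/\ell_n$. A corner $x$ meets $\mathcal C_n$ in a path. The number $a(x)$ of vertices on that path is the *angle* of $x$.

### 4.2. A gluing criterion

A *crown* is a cyclic sequence $(x_1,\dots,x_k)$ of corners, with repetitions allowed, such that $\sum_i a(x_i)=f$. Given weights $w\ge0$ on crowns, put
$$\pi(x,y)=\sum_{\mathbf x}w(\mathbf x)\,\#\{i:(x_i,x_{i+1})=(x,y)\}.$$
Call $w$ *balanced* if $w\ne0$ and $\pi$ is invariant under the involution
$$(x,y)\longmapsto(y-1,x+1).\tag{4.1}$$

**Theorem 4.3.** *If $D_n$ has a balanced weighting for infinitely many $n$, then $\iota^*(G_{d,f})=\iota(G_{d,f})$.*

### 4.3. Open problems

We have not determined the value of $\iota^*(G_{3,f})$ for odd $f$, and we do not treat the triangulations $G_{d,3}$. It would also be interesting to know whether every finitely generated nonamenable group has a Cayley graph with $\iota^*>\iota$.

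## 5. Proofs of the results stated in Section 3

### 5.1. A group with prescribed finite subgroups

For a finite subgroup $H$ of a countable group, let
$$P_H\phi(g)=|H|^{-1}\sum_{h\in H}\phi(gh).$$
This is a positivity-preserving orthogonal projection on $\ell^2$.

**Lemma 5.1.** *For each $m\ge2$ there is a group $L_m$, generated by distinct subgroups $A_1,\dots,A_m$ of order $3$, such that any $m-1$ of them generate a finite group and*
$$r_m:=\|P_{A_1}\cdots P_{A_m}\|_{\ell^2(L_m)}<1 .$$

*Proof.* In $SL_m(\mathbb F_3[t])$ take $A_i=\langle I+E_{i,i+1}\rangle$ for $i<m$, and $A_m=\langle I+tE_{m,1}\rangle$. If one subgroup is omitted, the others become upper unitriangular after a cyclic permutation of the basis. They then generate a finitely generated nilpotent torsion group, which is finite.

Taking iterated commutators shows that $I+E_{1,m}\in L_m$. Consider nonzero vectors with first coordinate $u$, last coordinate $v$, and all other coordinates zero. The matrices $I\pm E_{1,m}$ map $\{\deg v>\deg u\}$ into $\{\deg u\ge\deg v\}$. The matrices $I\pm tE_{m,1}$ map the second set into the first. By the ping-pong lemma, $L_m$ contains $\mathbb Z/3*\mathbb Z/3$, so it is nonamenable.

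Suppose $r_m=1$, and take unit vectors whose images under the product have norms tending to $1$. By Pythagoras' theorem, applied to one projection at a time, these vectors are asymptotically fixed by each $P_{A_i}$. They are therefore almost invariant under $L_m$, contradicting nonamenability. ∎

**Lemma 5.2.** *For every $\eta>0$ there is an infinite group $\Lambda$, generated by finite subgroups $U_y$ $(y\in Y)$ with pairwise trivial intersections, such that:*

*(a) $Q$ acts on $\Lambda$ by automorphisms, with $q$ sending $U_y$ to $U_{qy}$;*

*(b) $U_S=\langle U_y:y\in S\rangle$ is finite for every $S\in\mathcal F$;*

*(c) if $S\notin\mathcal F$ and $E_y\subset\Lambda$ are finite sets with $E_yU_y=E_y$, then*
$$\Big|\bigcap_{y\in S}E_y\Big|\le\eta\sum_{y\in S}|E_y|.$$

*Proof.* Choose $N$ with $r_m^N<\eta^m$ for $2\le m\le n$. Let $\Lambda$ be a direct product with one factor $L_m^N$ for each tuple $(y_1,\dots,y_m)$ of distinct points whose underlying set is not in $\mathcal F$. Define $U_y$ as a product over these factors. Its component is $A_i^N$ if $y=y_i$, and is trivial if $y$ does not occur in the tuple. These subgroups generate $\Lambda$ and intersect pairwise trivially.

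The group $Q$ permutes the factors, which gives (a). A member of $\mathcal F$ omits a point of every tuple, so (b) follows from Lemma 5.1.

For (c), enumerate $S$ as $(y_1,\dots,y_m)$, and let $H_i=A_i^N\le U_{y_i}$ in the corresponding factor. Norms multiply under tensor products, so
$$\|P_{H_1}\cdots P_{H_m}\|_{\ell^2(\Lambda)}=r_m^N<\eta^m .$$

Start with the set $\bigcap_{y\in S}E_y$. Whenever a coset $gH_i$ meets the current set in a nonempty set of fewer than $\eta|H_i|$ points, delete those points. Each coset is used at most once, and it lies in $E_{y_i}$. So at most $\eta\sum_i|E_{y_i}|$ points are deleted.

The final set $E'$ satisfies $P_{H_i}1_{E'}\ge\eta1_{E'}$ for every $i$. Hence $P_{H_1}\cdots P_{H_m}1_{E'}\ge\eta^m1_{E'}$. The norm bound forces $E'=\emptyset$. ∎

### 5.2. Proof of Theorem 3.3

Put $\delta=1/(4n)$, and choose $\eta$ so that $2^n n\eta/\delta\le1/(2n)$. Take $\Lambda$ from Lemma 5.2. Fix $y_0\in Y$ and set
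$$\Gamma=\Lambda\rtimes Q,\qquad U=U_{y_0},\qquad \Sigma=\{uqu':u,u'\in U,\ q\in Q,\ qy_0\ne y_0\}.$$
The set $\Sigma$ is symmetric and omits the identity. The complement of a proper subgroup of $Q$ generates $Q$. Hence $\langle\Sigma\rangle$ contains $Q$, then $U$, and then every $U_y$. Let $G$ be the Cayley graph of $(\Gamma,\Sigma)$.

**Step 1: a quadratic form.** Choose $u,u'\in U$ and $q\in Q$ independently and uniformly. With probability $1-1/n$ we have $qy_0\ne y_0$. Given this event, $uqu'$ is uniform on $\Sigma$, because $U\cap qUq^{-1}$ is trivial. For finite $C\subset\Gamma$, put
$$\Theta(C)=\sum_{v\in C}\mathbf P(vuqu'\in C)=\|P_QP_U1_C\|_2^2 .$$
Then $\Theta(C)/|C|$ is within $1/n$ of $1-|\partial C|/(d|C|)$. By (2.2), it suffices to prove
$$m_1\le\sup_C\frac{\Theta(C)}{|C|}\le m_1+\frac1n,\qquad m_2\le\sup\mathbf E\,\frac{\Theta(K)}{|K|}\le m_2+\frac1n .\tag{5.1}$$
The last supremum is over $\Gamma$-invariant partitions into finite cells.

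For $g\in\Lambda$, let $\phi_{C,y}(g)\in[0,1]$ be the average of $P_U1_C(gq)$ over those $q$ with $qy_0=y$. This function is right $U_y$-invariant, since $U_yq=qU$ for such $q$. Let a bar denote the average over $y\in Y$. Then
$$\Theta(C)=|Q|\sum_{g\in\Lambda}\bar\phi_C(g)^2,\qquad |C|=|Q|\sum_{g\in\Lambda}\bar\phi_C(g).\tag{5.2}$$

**Step 2: the lower bounds.** For nonempty $S\in\mathcal F$, let $C_S=U_S\{q:qy_0\in S\}$. This set is finite and right $U$-invariant. We have $\phi_{C_S,y}=1_{U_S}$ for $y\in S$, and $\phi_{C_S,y}=0$ otherwise. Thus $\Theta(C_S)/|C_S|=|S|/n$, which gives the first lower bound.

Let $\{S_j\}$ attain $m_2$. The $\Lambda$-translates of the sets $C_{S_j}$ form a $\Lambda$-invariant partition of $\Gamma$. Translating it by a uniform element of $Q$ makes its law $\Gamma$-invariant. The cell of the identity is a translate of $C_{S_j}$ of type $j$ with probability $|S_j|/n$. This gives the second lower bound.

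**Step 3: truncation.** Fix a finite set $C$, and put
$$E_y=\{\phi_{C,y}>\delta\},\qquad S_C(g)=\{y:g\in E_y\}.$$
Call $g$ *good* if $S_C(g)\in\mathcal F$. By (5.2), $\sum_y|E_y|\le n|C|/(\delta|Q|)$. Summing Lemma 5.2(c) over all $S\notin\mathcal F$, we see that the number of elements which are not good is at most
$$\frac{2^n n\eta\,|C|}{\delta|Q|}\le\frac{|C|}{2n|Q|}.$$

Let $\psi_{C,y}(g)=\phi_{C,y}(g)$ if $g$ is good and $y\in S_C(g)$, and let it be $0$ otherwise. For good $g$ we have $0\le\bar\phi_C-\bar\psi_C\le\delta$, and so $\bar\phi_C^2\le\bar\psi_C^2+2\delta\bar\phi_C$. For the other $g$ we use $\bar\phi_C^2\le1$. Therefore
$$\Theta(C)\le|Q|\sum_g\bar\psi_C(g)^2+\frac{|C|}n .\tag{5.3}$$
For each $g$, the support of $y\mapsto\psi_{C,y}(g)$ belongs to $\mathcal F$. Hence $\bar\psi_C^2\le m_1\bar\phi_C$, and the first upper bound in (5.1) follows.

**Step 4: mass transport.** Define $h_C(gq)=\bar\psi_C(g)^2$. Then $h_{\gamma C}(\gamma v)=h_C(v)$ for all $\gamma\in\Gamma$. This is clear for $\gamma\in\Lambda$. For $\gamma\in Q$ it follows from
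$$\phi_{\gamma C,\gamma y}(\gamma g\gamma^{-1})=\phi_{C,y}(g)$$
and the invariance of $\mathcal F$.

Given an invariant partition, let each vertex of each cell $C$ send mass $h_C(v)/|C|$ to every $v$. The mass-transport principle and (5.3) give
$$\mathbf E\,\frac{\Theta(K)}{|K|}\le\mathbf E\sum_{\text{cells }C}\bar\psi_C(e)^2+\frac1n .$$
Only the finitely many cells meeting $QU$ contribute to the sum. Since cells are disjoint, $\sum_C\psi_{C,y}(e)\le1$ for each $y$.

Let $T_C\in\mathcal F$ be the support of $y\mapsto\psi_{C,y}(e)$. Consider the polytope of arrays $z_{C,y}\ge0$ which vanish for $y\notin T_C$ and satisfy $\sum_Cz_{C,y}\le1$. It is a product of simplices. So the convex function $\sum_C(n^{-1}\sum_yz_{C,y})^2$ attains its maximum at a $0$–$1$ array. Such an array describes disjoint members of $\mathcal F$, which can be completed to a partition by singletons.

Thus $\sum_C\bar\psi_C(e)^2\le m_2$ for every realization. This completes the proof of (5.1). ∎

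### 5.3. Proof of Theorem 3.1

(i) Only the upper bound is needed. Fix a finite nonempty set $K$, and give the sets in its $\operatorname{Aut}(G)$-orbit independent uniform labels. Every vertex lies in the same finite number of these sets. Assign it to the one with the least label.

For an edge $e=ov$, let $x_e$ be the proportion of the sets containing $o$ which omit $v$. The endpoints receive the same set exactly when the least-labelled set containing either of them contains both. So $e$ is cut with probability $2x_e/(1+x_e)$.

For each set of the orbit, let each of its vertices spread its number of outgoing edges evenly over that set. Mass transport gives $\sum_{e\ni o}x_e=|\partial K|/|K|$. The bound now follows from the concavity of $2x/(1+x)$, on letting $|\partial K|/|K|\to\iota$.

(ii) Fix $p\in(0,1)$, and let $k=\lfloor pM\rfloor$ with $M$ large. Let $Y$ consist of the $k$-subsets of $[M]$, with the action of $\operatorname{Sym}(M)$. Let $\mathcal F$ consist of the collections of $k$-sets having a common element, together with the empty collection. Then $m_1=k/M$.

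Partitioning the $k$-sets by their least element gives parts of relative sizes
$$w_j=\binom{M-j}{k-1}\Big/\binom Mk,\qquad w_1\ge w_2\ge\cdots .$$
The union of any $j\le M$ members of $\mathcal F$ consists of $k$-sets meeting a fixed $j$-element set. Its relative size is therefore at most $w_1+\dots+w_j$. So $(w_j)$ majorizes the sizes of every admissible partition, and $m_2=\sum_jw_j^2$.

As $M\to\infty$, we have $w_j\to p(1-p)^{j-1}$. The convergence holds in $\ell^1$, since all these sequences sum to $1$. Thus $m_2\to p/(2-p)$. Theorem 3.3, with $x=1-p$, shows that $(x,2x/(1+x))$ is a limit of pairs arising from Cayley graphs.

Finally, the degree, $\iota$ and $\iota^*$ are all additive under Cartesian products of Cayley graphs. For the lower bounds, restrict a set or an invariant percolation to the fibres. For the upper bounds, take products of sets or of independent partitions. Products of many copies of two graphs now show that the closure of the set of realized pairs is convex. The closed convex hull of the curve $y=2x/(1+x)$, $0<x<1$, is $\mathcal R$. ∎

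## 6. Proofs of the results stated in Section 4

### 6.1. Proof of Theorem 4.1: strict inequality

Let $d=3$ and let $f\ge7$ be odd. By (2.3), $\iota=\sqrt{(f-6)/(f-2)}$, which is irrational. Every finite set $K$, including the empty set, satisfies
$$\Delta(K):=|\partial K|-\iota|K|\ge0 .$$
Suppose that $\iota^*=\iota$. Then there is a sequence of saturated finitary invariant percolations along which $\mathbf E[\Delta(K)/|K|]\to0$. All limits below are taken along it.

Let $c$ be the number of closed edges of a fixed face, and let $u=\mathbf P(c>0)$. By symmetry, $\mathbf Ec\to f\iota/3$.

**The limit of $u$.** Let $F$ be the number of faces of $G_{3,f}$ with all their vertices in the cluster $K$. Let $H$ be the number of other bounded faces of the plane graph induced by $K$. Euler's formula gives
$$|\partial K|=|K|+2-2F-2H .$$
Each of the $H$ holes contains a vertex. Filling them removes at least $H$ boundary edges and creates none, so $H\le\Delta(K)$. By irrationality, $\Delta$ is bounded away from zero on nonempty sets of bounded size, so $\mathbf E[1/|K|]\to0$. By (2.1), $\mathbf E[F/|K|]=3(1-u)/f$. Therefore
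$$u\longrightarrow u_0:=1-\frac f6(1-\iota).\tag{6.1}$$

**The case $f\ge9$.** Let $W$ be the set of vertices of $K$ with at most one open edge. Removing them gives
$$0\le\Delta(K\setminus W)\le\Delta(K)-(1-\iota)|W|.$$
By (2.1), $\mathbf P(\deg_\omega o\le1)\to0$. So, with probability tending to $1$, the closed edges of the fixed face are pairwise disjoint. In that event $c\le(f-1)/2$, because $f$ is odd. Hence $f\iota/3\le(f-1)u_0/2$, which by (6.1) means
$$(f-1)(f-6)\le f(f-5)\,\iota .$$
Squaring and simplifying gives $4f^2-32f+12\le0$. This is false for $f\ge9$.

**The case $f=7$.** Saturation excludes $c=1$. A face with two closed edges consists of two open paths in different clusters, and the shorter path $W$ has at most three vertices. Let $R(K)$ count such faces whose longer path lies in $K$.

For one of these faces, $|\partial W|\le|W|+2$, and at least two edges join $W$ to $K$. So adding $W$ to $K$ changes $\Delta$ by at most
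$$|W|(1-\iota)-2\le1-3\iota<0 .$$
Each face meets seven others, so at least $R(K)/8$ of the counted faces are pairwise disjoint. Adding all their shorter paths gives $R(K)\le8\Delta(K)/(3\iota-1)$.

Apply (2.1) to the number of longer paths containing a vertex. It follows that $\mathbf P(c=2)\to0$. Thus $7\iota/3\ge3u_0$, which by (6.1) means $\iota\le3/7$. But $\iota=1/\sqrt5>3/7$. ∎

### 6.2. Proof of Theorem 4.3

**The discs are asymptotically isoperimetric.** Let $c_n=|\mathcal C_n|$ and $t=(d-2)(f-2)$. Counting the sides of the faces in an annulus, and the degrees on a cycle, gives
$$c_n+c_{n+1}=(f-2)\ell_n,\qquad \ell_n+\ell_{n+1}=(d-2)c_{n+1}.$$
Hence $c_{n+1}/c_n\to\lambda$, where $\lambda>1$ solves $\lambda+2+\lambda^{-1}=t$. Since $|D_n|=\sum_{i\le n}c_i$, we get
$$\frac{\ell_n}{|D_n|}\longrightarrow\frac{\lambda-\lambda^{-1}}{f-2}=\frac{\sqrt{t(t-4)}}{f-2}=\iota .\tag{6.2}$$

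**Corners in terms of darts.** Fix $n$ for which a balanced weighting exists, and write $D=D_n$ and $\ell=\ell_n$. Let $\Omega$ be the set of darts with tail in $D$. Let $Z\subset\Omega$ consist of those with head outside $D$. Then $\rho$ permutes $\Omega$, and $\tau$ permutes $\Omega\setminus Z$.

Identify $x\in Z$ with the corner whose $\rho\tau$-cycle contains $\tau x$. For a suitable direction of the cyclic labelling, the darts of this corner which lie in $\Omega$ are
$$\rho x,\quad(\rho\tau)\rho x,\quad\dots,\quad(\rho\tau)^{a(x)-1}\rho x=x+1 .\tag{6.3}$$
The direction does not affect the existence of a balanced weighting, since all crowns can be reversed.

**Gluing.** Balance is a homogeneous linear condition with integer coefficients. We may therefore take the weights to be nonnegative integers. Take $w(\mathbf x)$ copies of each crown $\mathbf x$. Let $\mathcal O$ be the set of all their entries, each labelled by a corner. Let $\sigma$ send each entry to the next entry of its crown.

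Say that $z\in\mathcal O$ has *type* $(x,y)$ if $\sigma^{-1}z$ and $z$ have labels $x$ and $y$. By balance, there is an involution $j$ of $\mathcal O$ taking type $(x,y)$ to type $(y-1,x+1)$. The permutation $\varphi=j\sigma$ then increases every label by one. In particular, all labels occur the same number $N$ of times.

Name the entries labelled $0$ as $(0,i)$ with $i\in[N]$, and put $(x,i)=\varphi^x(0,i)$ for $0\le x<\ell$. This identifies $\mathcal O$ with $Z\times[N]$. On $\Omega\times[N]$, let $\rho$ and $\tau$ act within each copy where they are already defined, and let $\tau=j$ on $Z\times[N]$. We obtain an action of $\Pi'=\langle\rho,\tau\mid\rho^d,\tau^2\rangle$.

If $x\ne\ell-1$, the sequence (6.3) in copy $i$ ends at $\varphi(x,i)$. The next dart under $\rho\tau$ is
$$\rho j\varphi(x,i)=\rho\sigma(x,i),$$
which begins the corner $\sigma(x,i)$. So each crown copy avoiding the label $\ell-1$ gives a cycle of $\rho\tau$ of length $f$. The same holds for each copy of a face inside $D$. At most $N$ crown copies contain the label $\ell-1$. Consequently,
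$$(\rho\tau)^f\text{ moves at most a fraction }\frac{f}{d|D|}\text{ of }\Omega\times[N].\tag{6.4}$$

**Passing to the tessellation.** Fix $\varepsilon>0$. Delete at most $\varepsilon|D|$ edges of the graph induced by $D$, leaving components of size at most $M=M(d,\varepsilon)$. Call an element of $\Omega\times[N]$ *open* if it is a copy of a dart of a surviving edge. Choose $\zeta\in\Omega\times[N]$ uniformly, and define
$$\xi_n(g)=1\{g\zeta\text{ is open}\},\qquad g\in\Pi'.$$
The law of $\xi_n$ is invariant under right translations, and $\xi_n(\tau g)=\xi_n(g)$.

Let $\xi$ be a subsequential weak limit as $n\to\infty$. Every element of the kernel of $\Pi'\to\Pi$ is a finite product of conjugates of $(\rho\tau)^{\pm f}$. By (6.4), $\xi$ therefore descends almost surely to $\Pi$. It defines a percolation on $G_{d,f}$ invariant under the orientation-preserving automorphisms. By (6.2),
$$\mathbf E[d-\deg_\xi o]\le\iota+2\varepsilon .$$

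It remains to show that the clusters are finite. Consider a self-avoiding path with $M$ edges, whose darts satisfy $z_i=\rho^{k_i}\tau z_{i-1}$. Suppose it is open with positive probability. Then for some $n$ there are open elements of $\Omega\times[N]$ satisfying $\zeta_i=\rho^{k_i}\tau\zeta_{i-1}$. Because they are open, they all lie in one copy of $\Omega$, where these operations are those of $G_{d,f}$. They thus form a congruent, hence self-avoiding, path with $M+1$ vertices in a component of size at most $M$. This is impossible.

So $\xi$ is finitary, and Section 2 gives $\iota^*\le\iota+2\varepsilon$. ∎

### 6.3. Proof of Theorem 4.1: equality

We construct a balanced weighting for every $n\ge2$.

A corner of angle $a$ meets the next cycle in a path with $f-a$ vertices. The two endpoints of this path have $d-3$ outward edges, and its other vertices have $d-2$. This determines the cyclic word of angles.

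- If $d=3$, the angles are $2$ and $3$, and each word arises from the previous one by the substitution $a\mapsto3\,2^{f-a-3}$.
- If $d=4$, the angles are $1$ and $2$, and the substitution is $a\mapsto2(12)^{f-a-2}$.
- If $d\ge5$, the angles are $1$ and $2$, and there are at least as many $1$'s as $2$'s.

Let $\theta_a$ be the proportion of corners of angle $a$. Suppose that cyclic words of angles with sum $f$ can be weighted so that each consecutive pair $aa'$ has total weight proportional to $\theta_a\theta_{a'}$. Replace each letter by an independent uniform corner with that angle. The resulting $\pi$ is constant, so the weighting is balanced. We use this observation in Cases 1 and 2.

**Case 1: $d=3$ and $f\ge10$ is even.** Here $\theta:=\theta_3\le1/(f-5)$. Give the word $33\,2^{(f-6)/2}$ weight $\theta^2$, and give $323\,2^{(f-8)/2}$ weight $\theta(1-2\theta)/2$.

The pair $33$ then has weight $\theta^2$, and the pairs $23$ and $32$ each have weight $\theta(1-\theta)$. The pair $22$ has weight $\theta^2+\theta(f-10)/4$. This is at most $(1-\theta)^2$, because $\theta(f-2)\le4$. The word $2^{f/2}$ supplies the remainder.

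**Case 2: $d\ge4$ and $(d,f)\ne(4,5)$.** Put $s=\theta_2/\theta_1$. Then $0<s\le1$ for $d\ge5$, and $1<s\le3/2$ for $d=4$, $f\ge6$.

Record the total weights of the pairs $(11,12,22)$; the weight of $21$ always equals that of $12$. We need $(1/s,1,s)$. The word $1^f$ contributes only to the first entry, so it suffices to obtain $(z,1,s)$ with $zs\le1$. Write $f=3k+r$ with $0\le r\le2$. The word $W=(21)^k1^r$ has counts $(r,k,0)$.

If $f$ is even, give $W$ weight $1/k$ and use $2^{f/2}$ for the third entry. The requirement is $rs\le k$. It holds for $f=6$ and $f\ge10$, since $r/k\le2/3$. It holds for $f\in\{4,8\}$ when $d\ge5$, since $r=k$. In the remaining case $(d,f)=(4,8)$, replace $W$ by $21212$, which has counts $(0,2,1)$. Give it weight $1/2$, and use $2^4$ to raise the third entry to $s$.

If $f$ is odd, the word $1\,2^{(f-1)/2}$ has counts $(0,1,(f-3)/2)$. Give it weight $v=2s/(f-3)\le1$, and give $W$ weight $(1-v)/k$. The requirement is $rs(1-v)\le k$. For $f=5$ it reads $2s(1-s)\le1$. For $f\ge7$ it follows from $r/k\le2/3$.

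In the last two cases a capital letter denotes a probability measure on corners, and a word denotes the product of these measures.

**Case 3: $(d,f)=(4,5)$.** The substitution is $1\mapsto21212$, $2\mapsto212$. So the word of angles consists of blocks $122$ and $12$, in some proportions $p$ and $q=1-p$.

Let $O$ be uniform on the corners of angle $1$. Let $A$ and $B$ be uniform on the first and second $2$'s of the long blocks, and let $S$ be uniform on the $2$'s of the short blocks. The shifts of $O$ by $+1$ and $-1$ are
$$X=pA+qS,\qquad X'=pB+qS .$$
Take
$$w=p\,OAX+p\,OX'B+q\,OX'X+\tfrac q5\,OOOOO .$$
Counting consecutive pairs, and using $pA+X'=X+pB$, gives
$$\pi=OX+X'O+p\,(OB+AX)+p\,(AO+X'B)+q\,(OO+X'X).$$
The map (4.1) fixes the first two terms and exchanges the two terms in each bracket.

**Case 4: $(d,f)=(3,8)$.** The substitution is $2\mapsto3222$, $3\mapsto322$. The proportions $p$ and $q$ of long and short blocks are the proportions of $2$'s and $3$'s in the previous word. Hence $p\ge2q>0$.

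Let $T$ be uniform on the corners of angle $3$. Let $A,B,C$ be uniform on the successive $2$'s of the long blocks, and $A',C'$ on those of the short blocks. The shifts of $T$ by $+1$ and $-1$ are
$$X=pA+qA',\qquad X'=pC+qC' .$$
Take
$$\begin{aligned}w={}&TTX+\tfrac{p^2}2\,(ACAC+BCBC)+\tfrac{pq}2\,AC'AC'+\tfrac{q^2}2\,A'C'A'C'\\&+pq\,(CA'BB+CC'BB)+\tfrac{q^2}4\,C'C'C'C'+\tfrac{p(p-2q)}4\,BBBB .\end{aligned}$$
All coefficients are nonnegative, and every word has angle sum $8$. Counting consecutive pairs gives
$$\begin{aligned}\pi={}&TX+q^2A'C'+(p^2+2pq)\,BC\\&+(TT+X'X)+p\,(AT+X'B)+q\,(A'T+X'C')\\&+p^2(AC+BB)+pq\,(AC'+A'B).\end{aligned}$$
The map (4.1) fixes the three terms on the first line and exchanges the two terms in each later bracket.

These cases cover every pair $(d,f)$ with $f\ge4$, other than $d=3$ with $f$ odd. Theorem 4.3 completes the proof. ∎
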